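\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Conditioning on local times at infinitely many levels]{Diffusions conditioned on their local times\\ at infinitely many levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
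Let $X$ be a transient one-dimensional diffusion and $K$ a closed set of levels. It is shown that $X$ remains a semimartingale when its total local times on $K$ are revealed in advance if and only if $K$ is Lebesgue null and the square roots of the lengths of its gaps are locally summable. In that case the conditioned process is the unique weak solution of an explicit stochastic differential equation, and it is glued from independent pieces, one for each gap. For killed Brownian motion it is further shown that, whatever is revealed about the local time field, the process is the sum of a Brownian motion and a drift of zero quadratic variation. If $K$ is compact with upper box dimension $d$, the variation index of this drift is $\max\{1,\frac23(1+d)\}$. Its $4/3$-variation is computed for every $K$. In particular, Brownian motion conditioned on its whole local time field is not a semimartingale.
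\end{abstract}
\maketitle

\section{Introduction}

Revealing a functional of the future of a diffusion changes its dynamics, and one would like to know the new drift. \c{C}etin \cite{C} found it when the functional is the total local time at one level. He obtained a stochastic differential equation (SDE) for the conditioned process, proved weak uniqueness, and deduced a path decomposition. Motivated by models of insider trading, he proposed to condition next on other additive functionals. Every continuous additive functional of a one-dimensional diffusion is an integral of its local times, so the local time field is the most that such functionals can reveal.

Conditioning on the whole field goes back to Warren and Yor \cite{WY}, whose process is known as the Brownian burglar, and to Aldous \cite{Al}. The constructions there, and the later ones in \cite{W,LST,AHS,D,Wa}, rest on changes of scale, trees and stochastic flows, and the SDE appears only as a heuristic. Warren \cite[Section 2]{W} remarked that there is no reason to expect a semimartingale. Lupu, Sabot and Tarr\`es \cite{LST} expected their closely related diffusion to have a drift of zero quadratic variation and infinite total variation. Recently Dremaux \cite{D} predicted, for a family of burglars, a $4/3$-variation of the form $c\int\La_s(X_s)^{-2/3}ds$, where $\La_s$ is the local time still to be spent, and announced future work on this question.

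In this paper we determine how many levels can be revealed before the SDE is lost, and what replaces it afterwards. Let $K$ be the closed set of revealed levels, and call the components of its complement \emph{gaps}. The contributions are the following.
\begin{itemize}
\item \emph{A necessary and sufficient condition.} The diffusion remains a semimartingale if and only if $K$ is Lebesgue null and the sum of $\sqrt{|J|}$ over its gaps $J$ is locally finite. Thus the local times at the levels $1+1/n^2$ may be revealed, and those at $1+1/n$ may not. We also identify all the local martingales that remain semimartingales (Theorem \ref{t:crit} and Corollary \ref{c:diff}).
\item \emph{An SDE and a path decomposition.} Under this condition the conditioned process is the unique weak solution of an explicit SDE. It is determined by its pieces in the gaps, and these are independent (Theorem \ref{t:sde}).
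\item \emph{A decomposition that never fails.} Given any information about its local time field, for instance the terminal values of an arbitrary family of additive functionals, killed Brownian motion is a Brownian motion plus a drift with finite $p$-variation for all $p>4/3$ (Theorem \ref{t:univ}).
\item \emph{The roughness of the drift.} For compact $K$ of upper box dimension $d$ the variation index is $\max\{1,\frac23(1+d)\}$. For every $K$ the $4/3$-variation is $c\int\one_K(X_s)\La_s(X_s)^{-2/3}ds$, with an explicit $c$ (Theorem \ref{t:var}). When $K$ is the whole half-line this proves the prediction of \cite{D} for a single Brownian path and almost every profile.
\end{itemize}

Several ingredients are borrowed. The Bessel functions in our drift are those in the density of the local times of a Markov chain \cite{HKST}, and conditioning at two levels is treated in \cite{MM}. Lemma \ref{l:jeulin} is a form of Jeulin's lemma \cite{J}, and Theorem \ref{t:crit} is modelled on the theorem of Jeulin and Yor \cite{JY} for the Brownian bridge. Lemma \ref{l:scale} is a case of a martingale found by Warren \cite{W}. The construction of the drift in Theorem \ref{t:univ} follows L\^e's stochastic sewing \cite{Le}. The exponent $4/3$ was discovered by Rogers and Walsh \cite{RWa} for a related functional of Brownian local time, and the local limit of our drift is the process in random scenery of Kesten and Spitzer \cite{KS}. A process related to the flows above was shown not to be a semimartingale in \cite{PB}.

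Our statements about conditional laws hold for almost every profile. Uniqueness for the SDE is claimed only in the semimartingale case.

Section \ref{s:prelim} fixes the notation and explains the plan. Section \ref{s:gap} finds the drift inside a gap, and Section \ref{s:field} constructs it under an arbitrary conditioning. The main results are in Section \ref{s:main} and examples in Section \ref{s:ex}. The $4/3$-variation is computed in the Appendix.

\section{Preliminaries and a plan for the conditioning}\label{s:prelim}

We work with Brownian motion, and pass to diffusions in Corollary \ref{c:diff}. Under $P^x$ the coordinate process $X$ is a Brownian motion started at $x$, with natural filtration $(\cF_t)$, jointly continuous local times $L^y_t$ and hitting times $T_y$. Unless otherwise stated, $x>0$ is fixed and $P=P^x$. Put
\[
\zeta=T_0,\qquad \La(y)=L^y_\zeta,\qquad \La_t(y)=\La(y)-L^y_{t\wedge\zeta}.
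\]
It is convenient to let $X$ run on after $\zeta$. A property holds \emph{on $[0,\zeta)$} if it holds up to the exit time from each compact subinterval of $(0,\infty)$.

For a $\sigma$-field $\cS\subset\sigma(\La)$ let $\cG^\cS_t=\cF_t\vee\cS$. Statements about semimartingales refer to the usual augmentation. Throughout, $K$ is a closed subset of $[0,\infty)$ containing $0$, and the superscript $K$ stands for $\cS=\sigma(\La|_K)$. We write $\nu_y$ for the law of $\La|_K$ under $P^y$, and $P_\la$ for $P(\,\cdot\mid\La|_K=\la)$. The gaps of $K$ are the components of $(0,\infty)\setminus K$.

\begin{definition}
Let $\phi_K=|J|^{-1/2}$ on each gap $J$, and $\phi_K=\infty$ on $K$. We call $K$ \emph{sparse} if $\phi_K$ is locally integrable on $(0,\infty)$. Equivalently, $K$ is Lebesgue null and $\sum_{J\subset D}\sqrt{|J|}<\infty$ for every compact interval $D\subset(0,\infty)$.
\end{definition}

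By the Ray--Knight theorem \cite[VI.52]{RWi}, under $P^x$ the field $\La$ is a squared Bessel process started at $0$, of dimension $2$ on $[0,x]$ and of dimension $0$ afterwards. In particular $\La(y)$ is exponential with mean $2y$ for $0<y\le x$. Let $Y=\sqrt\La$, which vanishes on $(-\infty,0]$. Then, for $1\le p<2$, $k<\infty$, $r>0$ and all $y$,
\begin{equation}\label{e:mom}
\|1/Y(x)\|_p=C_p\,x^{-1/2},\qquad \Big\|\sup_{|z|\le r}|Y(y+z)-Y(y)|\Big\|_k\le C_k\sqrt r .
\end{equation}
Indeed, on $[0,x]$ the process $Y$ is the modulus of a planar Brownian motion. Beyond $x$, starting from the value $u$, the field $\La$ oscillates by at most $C_k(\sqrt{ur}+r)$ in $L^k$ over a distance $r$, and $|\sqrt v-\sqrt u|\le\min\{|v-u|/\sqrt u,|v-u|^{1/2}\}$.

If $S$ is a stopping time, then on $[S<\zeta]$ the field $\La_S=\La-L_S$ is the local time field of the path after $S$. Hence, given $\cF_S\vee\sigma(\La|_K)$, that path has the law $P^{X_S}(\,\cdot\mid\La|_K=\la)$ with $\la=\La_S|_K$. We refer to this as the Markov property. We shall also use two consequences of the form of the Gaussian density. For $0<\alpha<1$, $f\ge0$ and $nh\le t$,
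\begin{gather}
\sup_sE^x[X_s^{-\alpha};s<\zeta]\le C_\alpha x^{-\alpha},\label{e:neg}\\
h\sum_{i=1}^nE^x[f(X_{ih});ih<\zeta]\le\sqrt t\int_0^\infty f(y)e^{-(y-x)^2/2t}dy.\label{e:riem}
\end{gather}

\begin{lemma}\label{l:jeulin}
Let $Q$ be an adapted, right-continuous, nondecreasing process with $Q_{0-}=0$ and jumps at most $1$, and let $\xi\ge0$ be measurable. Suppose that $E\int H\one_{[\xi\le\eps]}dQ\le\eta E\int H\,dQ$ for all optional $H\ge0$. If $k\ge1$ and $S=\inf\{t:Q_t\ge k\}$, then
\[
P\Big(S<\infty,\ \int_{[0,S]}\xi\,dQ<\eps k/2\Big)\le4\eta .
\]
\end{lemma}
\begin{proof}
On this event $\int_{[0,S]}\one_{[\xi\le\eps]}dQ\ge k/2$. The expectation of this integral is at most $2k\eta$, because $Q_S\le2k$.
\end{proof}

The plan has two steps. While $X$ is inside a gap, its local times on $K$ do not change. In Step 1 we use this to find the drift there. A gap of length $\delta$ produces a drift of size $\delta^{-1/2}$ for a time of order $\delta$, which suggests the condition $\sum\sqrt{|J|}<\infty$. When the condition fails, the contributions of the gaps must be summed with their signs. In Step 2 we control the cancellations by one estimate for the whole field, which every smaller $\sigma$-field inherits.

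\section{A single gap and Step 1}\label{s:gap}

Let $J=(a,b)$ be a bounded gap with length $\delta$ and midpoint $m$. For $\la:K\to[0,\infty)$ write $u=\la(a)$, $v=\la(b)$ and $z=\sqrt{uv}/\delta$. With $I_0,I_1$ the modified Bessel functions, put
\[
\rho_J(\la)=\frac{\sqrt v\,I_0(z)-\sqrt u\,I_1(z)}{\sqrt v\,I_0(z)+\sqrt u\,I_1(z)}\quad\text{if }v>0,\qquad \rho_J(\la)=-1\quad\text{if }v=0,
\]
and
\begin{equation}\label{e:gamma}
\gamma_K(y,\la)=\frac{\rho_J(\la)}{\delta/2+(y-m)\rho_J(\la)},\qquad y\in J .
\end{equation}
Set $\gamma_K=0$ on $K$ and on the unbounded gap, if there is one. Note that $\gamma_K=-1/(b-y)$ if $v=0$, and $\gamma_K=1/(y-a)$ if $u=0<v$.

\begin{lemma}\label{l:gap}
\begin{enumerate}
\item For $y\in[a,b]$ we have $\nu_y=(1+2(y-m)\rho_J/\delta)\,\nu_m$.
\item If $a>0$ and $1\le p<2$, then $E^m|\rho_J(\La)|^p\le C_p(\delta/a)^{p/2}$.
\item For each compact $D\subset(0,\infty)$ and $\eta>0$ there are $\eps>0$ and $\delta_0\in(0,1]$, not depending on $K$, such that $P^y(|\rho_J(\La)|\le\eps\sqrt\delta)\le\eta$ whenever $y\in J\cap D$ and $\delta\le\delta_0$.
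\end{enumerate}
\end{lemma}
\begin{proof}
(1) No local time is collected on $K$ before $X$ leaves $J$, so $\nu_y$ is affine in $y$. By the Ray--Knight theorem, $\nu_a$ and $\nu_b$ are laws of Markov processes that differ only in the transition from $a$ to $b$. On $v>0$ the two transition densities are \cite[XI.1]{RY}
\[
\frac{e^{-(u+v)/2\delta}}{2\delta}\sqrt{u/v}\,I_1(z)\qquad\text{and}\qquad\frac{e^{-(u+v)/2\delta}}{2\delta}\,I_0(z),
\]
and only the first kernel has an atom at $v=0$. Hence $\nu_b-\nu_a=\rho_J(\nu_a+\nu_b)$.

(2) Since $0\le1-I_1(z)/I_0(z)\le C/z$, we have $|\rho_J|\le C(|v-u|+\delta)/u$ when $|v-u|\le u/2$. This bound also holds otherwise, as $|\rho_J|\le1$. Under both $\nu_a$ and $\nu_b$, the variable $u$ is exponential with mean $2a$ and $E[(v-u)^2\mid u]\le C(u\delta+\delta^2)$. Thus $E[\rho_J^2\mid u]\le C\delta/u$, and (2) follows.

(3) Let $\delta\to0$ and $a\to a_*>0$. Under both $\nu_a$ and $\nu_b$, the pair $(u,(v-u)/\sqrt{4u\delta})$ converges in law to $(u_*,N)$, where $u_*$ is exponential with mean $2a_*$ and $N$ is an independent standard Gaussian. So $\rho_J/\sqrt\delta$ converges in law to $N/(2\sqrt{u_*})$, which has no atom. Compactness of $D$ gives (3).
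\end{proof}

Below, $H$ is an $(\cF_t)$-predictable process with $\int_0^tH_s^2ds<\infty$ for all $t$, and $0\cdot\infty=0$.

\begin{proposition}\label{p:drift}
Suppose that, almost surely,
\begin{equation}\label{e:cond}
\int_0^t|H_s|\,\phi_K(X_s)\,ds<\infty\quad\text{for all }t<\zeta .
\end{equation}
Then $\int_0^tH_s\gamma_K(X_s,\La_s)ds$ converges absolutely for $t<\zeta$, and
\[
\int_0^tH_s\,dX_s-\int_0^tH_s\gamma_K(X_s,\La_s)\,ds
\]
is a $\cG^K$-local martingale on $[0,\zeta)$.
\end{proposition}
\begin{proof}
By stopping, assume that $H$ vanishes after $X$ leaves a compact interval $D\subset(0,\infty)$, and that $\int(H^2+|H|\phi_K(X))ds$ is bounded. Then $H=0$ a.e.\ on $[X\in K]$. Write $\gamma_t=\gamma_K(X_t,\La_t)$. For $y\in D$ in a bounded gap $J$, Lemma \ref{l:gap} gives
\[
E^y|\gamma_K(y,\La)|=2\delta^{-1}E^m|\rho_J(\La)|\le C_D\,\phi_K(y).
\]
Here we use (2) if $a\ge\frac12\min D$, and otherwise $|\rho_J|\le1$ and $\delta\ge\frac12\min D$. Hence $E\int|H\gamma|dt<\infty$.

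Let $F$ be a bounded Borel function and $N_t=E[F(\La|_K)\mid\cF_t]$. Before $\zeta$ we have $N_t=\int F(L_t+\la)\nu_{X_t}(d\la)$. While $X$ stays in $J$, the function $L_t|_K$ is constant. By Lemma \ref{l:gap}(1), $N$ is then an affine function of $X$, with slope
\[
\frac2\delta\int F(L_t+\la)\rho_J(\la)\,\nu_m(d\la)=E[F(\La|_K)\gamma_t\mid\cF_t].
\]
In an unbounded gap the slope is zero. Therefore
\[
E\Big[F(\La|_K)\int H\,dX\Big]=E\int H\,d\langle N,X\rangle=E\Big[F(\La|_K)\int H\gamma\,dt\Big].
\]
Apply this to $H\one_B\one_{(s,t]}$ with $B\in\cF_s$.
\end{proof}

\begin{definition}
Let $K$ be sparse. A \emph{$\la$-bridge} is a continuous adapted process $X$, on a filtered probability space carrying a Brownian motion $\beta$, such that $\zeta=T_0<\infty$ and
\begin{equation}\label{e:sde}
X_t=x+\beta_t+\int_0^t\gamma_K(X_s,\la-L_s)\,ds\quad(t<\zeta),\qquad L^y_{\zeta-}=\la(y)\quad(y\in K,\ y>0).
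\end{equation}
The integral is required to converge absolutely, and $L$ is the semimartingale local time of $X$.
\end{definition}

Given a $\la$-bridge and a gap $J=(a,b)$, let $\pi_J$ be the projection onto the closure of $J$, and let $C^J_t=\int_0^{t\wedge\zeta}\one_J(X_s)ds$. Tanaka's formula reads
\begin{equation}\label{e:tanaka}
\pi_J(X_t)=\pi_J(x)+\int_0^t\one_J(X_s)\,dX_s+\tfrac12L^a_t-\tfrac12L^b_t,\qquad t<\zeta,
\end{equation}
with $L^\infty=0$. It shows that $\pi_J(X)$, $L^a$ and $L^b$ are constant on the intervals where $C^J$ is constant. Read in the clock $C^J$, they form a process $X^J$ and its two boundary local times, with lifetime $C^J_\zeta$. We call these data the \emph{trace} of $X$ in $J$.

\begin{proposition}\label{p:trace}
Let $K$ be sparse. For $\nu_x$-almost every $\la$, the process $X$ is a $\la$-bridge under $P_\la$ and its traces are independent. Moreover, any $\la$-bridge can be coupled with a process of law $P_\la$ so that the two have the same traces.
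\end{proposition}
\begin{proof}
By the occupation times formula, \eqref{e:cond} holds for $H=1$. Proposition \ref{p:drift} and L\'evy's theorem give a $\cG^K$-Brownian motion $\beta$ satisfying \eqref{e:sde} with $\la=\La|_K$; after $\zeta$ we continue $\beta$ by the increments of $X$. Disintegration proves the first claim.

For any $\la$-bridge, the martingales $\int_0^{\cdot\wedge\zeta}\one_J(X)d\beta$ are orthogonal. By Knight's theorem \cite[V.1.10]{RY} they equal $\beta^J(C^J)$ for independent Brownian motions $\beta^J$, possibly on an extended space. Couple the given bridge with a process of law $P_\la$ so that they have the same family $(\beta^J)$. It suffices to show that the traces agree in every such coupling. Indeed, taking two conditionally independent copies then shows that the trace in $J$ is a function of $\beta^J$.

By \eqref{e:tanaka}, both traces solve the same equation with reflection at $a$ and $b$. It is driven by $\beta^J$, and its drift depends only on $X^J$, $U=\la(a)-L^a$ and $V=\la(b)-L^b$. Suppose first that $0<a<b<\infty$ and $\la(a),\la(b)>0$. While $UV>0$, the drift is a locally Lipschitz function of $(X^J,U,V)$. Reflection at one endpoint is Lipschitz for the uniform norm, and locally in time only one endpoint is involved. By Gronwall's lemma the traces agree until $UV$ vanishes. Neither ends earlier, since $U=V=0$ at the lifetime.

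Under $P_\la$ it is $V$ that vanishes first, because Brownian motion collects local time at $a$ after its last visit to $b$ before $\zeta$. From then on the drift is $-1/(b-X^J)$, a decreasing function of the position, and there is reflection only at $a$. So the squared difference of the two traces is nonincreasing, and they agree until $U$ vanishes.

This time is the lifetime of both. To see this, let $S$ be the first time at which $U=V=0$ and $X\le a$. After $S$ the drift in $J$ is nonpositive, so \eqref{e:tanaka} shows that the local martingale $\int_S^{\cdot}\one_J(X)d\beta$ is nonnegative. It therefore vanishes, and $C^J$ is constant after $S$.

If $a>0$ and either $\la(b)=0$ or $b=\infty$, only the second phase occurs, with zero drift when $b=\infty$. This includes $\la(a)=0<a$, which for almost every $\la$ forces $x<a$ and $\la=0$ above $a$. If $a=0$ and $b<\infty$, the drift is $1/X^J$ while $V>0$ and $-1/(b-X^J)$ afterwards. Both are decreasing, so the traces agree until they hit $0$, which is their lifetime. The case $K=\{0\}$ is trivial.
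\end{proof}

\section{The whole field and Step 2}\label{s:field}

The following identity expresses that $dy/\La_t(y)$ is a scale measure for the conditioned process. It is a case of \cite[Theorem 1]{W}, and we include a short proof.

\begin{lemma}\label{l:scale}
Let $0<a<x<b$, and let $S\le T_a\wedge T_b$ be a bounded stopping time with $\sup_yL^y_S\le r$. On the event $[\min_{[a,b]}\La>r]$,
\[
E\Big[\int_x^{X_S}\frac{dy}{\La(y)}\ \Big|\ \La\Big]=E\Big[\int_{X_S}^b\frac{L^y_S\,dy}{\La(y)\La_S(y)}\ \Big|\ \La\Big].
\]
\end{lemma}
\begin{proof}
Take $K=[0,\infty)$. For $a\le z\le y\le b$, let $Q_{z,y}$ be the law of the squared Bessel process started at $0$ whose dimension is $2$ on $[0,z]$, $4$ on $[y,b]$ and $0$ elsewhere. Put $\mu_z=\int_z^bQ_{z,y}\,dy$. Let $V\ge0$ be continuous with compact support. The positive function $\psi(z)=E^z\exp(-\int V\La)$ solves $\psi''=2V\psi$.

By the additivity of squared Bessel processes \cite[XI.1.2]{RY}, $Q_{z,y}$ is the convolution of $\nu_z$ with two copies of the law of the local times of a Brownian motion run from $b$ to $y$. Hence
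\[
\int e^{-\int V\la}\,\mu_z(d\la)=\psi(b)^2\,\psi(z)\int_z^b\frac{dy}{\psi(y)^2}.
\]
As a function of $z$, this solves the same equation as $\psi$. It\^o's formula and optional stopping give
\begin{equation}\label{e:harm}
E\int F(L_S+\la)\,\mu_{X_S}(d\la)=\int F\,d\mu_x
\end{equation}
for $F(\la)=e^{-\int V\la}$, and therefore for all Borel $F\ge0$.

Dimension $4$ is the $h$-transform of dimension $0$ by the identity function. So $Q_{z,y}=\frac{\la(b)}{\la(y)}\nu_z$ on the set where $\la>0$ on $[a,b]$. If $\min_{[a,b]}(L_S+\la)>r$, then $\la$ belongs to this set. For $F$ vanishing outside $\{\min_{[a,b]}\la>r\}$, equation \eqref{e:harm} thus becomes
\[
E\Big[F(\La)\La_S(b)\int_{X_S}^b\frac{dy}{\La_S(y)}\Big]=E\Big[F(\La)\La(b)\int_x^b\frac{dy}{\La(y)}\Big].
\]
Now use $\La_S(b)=\La(b)$ and $1/\La_S=1/\La+L_S/(\La\La_S)$.
\end{proof}

\begin{proposition}\label{p:key}
Let $1\le p<2$. For all $x,h>0$,
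\begin{equation}\label{e:key}
\big\|E^x[X_h-x\mid\La]\big\|_p\le C_p\,x^{-1/2}h^{3/4}.
\end{equation}
Moreover, with $Z(w)=\frac2{Y(x)}\int_0^w(Y(x+z)-Y(x))\,dz$, we have as $h\to0$
\begin{equation}\label{e:fine}
\big\|E^x[X_h-x-Z(X_h-x)\mid\La]\big\|_p=o(h^{3/4}).
\end{equation}
\end{proposition}
\begin{proof}
By scaling we take $x=1$. Let $\omega(r)=\sup_{|z|\le r}|Y(1+z)-Y(1)|$. Summing \eqref{e:mom} over $r=2^j\sqrt h$, $j\ge0$, shows that
\begin{equation}\label{e:env}
\sup_{r>0}\frac{\omega(r)}{h^{1/4}+rh^{-1/4}}\quad\text{is bounded in every $L^k$, uniformly in $h$.}
\end{equation}
Since $|Z(w)|\le2|w|\omega(|w|)/Y(1)$, H\"older's inequality shows that $h^{-3/4}Z(X_h-1)$ is bounded in $L^{p'}$ for each $p'<2$. So \eqref{e:fine} implies \eqref{e:key} for small $h$. For the remaining $h$, use $\|X_h-1\|_p\le\sqrt h$.

To prove \eqref{e:fine}, fix $\kappa\in(0,1)$ with $(1+\kappa)p<2$, and a small $\eta>0$. Put $r=h^{1/2-\eta}$ and
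\[
\Omega_h=[\,Y(1)\ge h^{1/4-\eta},\ \omega(r)\le Y(1)/4\,]\in\sigma(\La).
\]
By \eqref{e:mom}, $P(\Omega_h^c)\le Ch^{1/2-2\eta}$. For $p<p'<2$ the $L^p$-norm of $(X_h-1)\one_{\Omega_h^c}$ is at most $Ch^{1/2+(1/2-2\eta)/p'}$, which is $o(h^{3/4})$ if $\eta$ is small. The same order holds for $Z(X_h-1)\one_{\Omega_h^c}$, by the bound in $L^{p'}$.

Let $S$ be the first time $t$ at which $t=h$, $|X_t-1|=r$ or $\sup_yL^y_t=r$. Since $\sup_yL^y_1$ has moments of all orders \cite[XI.2.4]{RY}, $P(S<h)$ decays faster than every power of $h$. On $\Omega_h$ we may therefore replace $X_h$ by $X_S$.

On $\Omega_h$, for small $h$, we have $\La\ge\frac9{16}\La(1)>2r$ on $[1-r,1+r]$. Thus Lemma \ref{l:scale} applies, and its right-hand side lies between $0$ and $Ch/\La(1)^2$. Also $(1+\theta)^{-2}=1-2\theta+O(\theta^2)$ for $|\theta|\le1/4$, so
\[
\La(1)\int_1^{X_S}\frac{dy}{\La(y)}=X_S-1-Z(X_S-1)+O\big(r\omega(r)^2/\La(1)\big).
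\]
Consequently, on $\Omega_h$,
\[
\big|E[X_S-1-Z(X_S-1)\mid\La]\big|\le C\,\frac{h+r\omega(r)^2}{Y(1)^2}\le Ch^{-(1-\kappa)/4}\,\frac{h+r\omega(r)^2}{Y(1)^{1+\kappa}}.
\]
By \eqref{e:mom} the last expression has $L^p$-norm $O(h^{3/4+\kappa/4-2\eta})$. Take $\eta<\kappa/8$.
\end{proof}

\begin{theorem}\label{t:univ}
For every $\sigma$-field $\cS\subset\sigma(\La)$ there is a unique decomposition
\[
X_t=x+\beta^\cS_t+A^\cS_t
\]
in which $\beta^\cS$ is a $\cG^\cS$-Brownian motion and $A^\cS$ is continuous with zero quadratic variation. The process $A^\cS$ is constant after $\zeta$. It has finite $p$-variation for all $p>4/3$, and
\begin{equation}\label{e:holder}
\|A^\cS_t-A^\cS_s\|_p\le C_{p,x}|t-s|^{3/4},\qquad1\le p<2 .
\end{equation}
If $\cS_n\uparrow\cS$, then $A^{\cS_n}\to A^\cS$ uniformly in probability.
\end{theorem}
\begin{proof}
Let $\Xi_{s,t}=E[X_t-X_s\mid\cG^\cS_s]$. This vanishes on $[s\ge\zeta]$. The Markov property, \eqref{e:key}, \eqref{e:neg} and Jensen's inequality give
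\begin{equation}\label{e:xi}
\|\Xi_{s,t}\|_p\le C_{p,x}(t-s)^{3/4},\qquad1\le p<2,
\end{equation}
with a constant that does not depend on $\cS$. Recall that martingale differences satisfy $E|\sum d_i|^p\le2\sum E|d_i|^p$ for $1\le p\le2$ \cite{vBE}.

Fix $p\in(4/3,2)$. Let $\Xi^n_{s,t}$ be the sum of $\Xi$ over the division of $[s,t]$ into $n$ equal parts. Halving a part $[u,v]$ at its midpoint $w$ adds $\Xi_{w,v}-E[\Xi_{w,v}\mid\cG^\cS_u]$ to the sum. These are martingale differences, so
\begin{equation}\label{e:tele}
\|\Xi^{2n}_{s,t}-\Xi^n_{s,t}\|_p\le Cn^{1/p-3/4}(t-s)^{3/4}.
\end{equation}
Thus the sums of $\Xi$ along the dyadic grids converge in $L^p$, and define an adapted process $A$ at dyadic times. The bound \eqref{e:holder} holds for dyadic intervals, and then for all dyadic $s,t$ by chaining. As $3p/4>1$, Kolmogorov's criterion provides a continuous extension, which is constant after $\zeta$.

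By the tower property, $E[A_t-A_s\mid\cG^\cS_s]=\Xi_{s,t}$. Hence $\beta=X-x-A$ is a continuous martingale. By \eqref{e:holder} the sums $\sum|\Delta A|^p$ tend to zero in $L^1$ as the mesh does, so $A$ has zero quadratic variation. Thus $\langle\beta\rangle_t=t$ and $\beta$ is a Brownian motion. The decomposition is unique because a continuous local martingale with zero quadratic variation is constant.

The difference $A_t-A_s-\Xi^n_{s,t}$ is a sum of martingale differences $\Delta A-E[\Delta A\mid\cG^\cS_\cdot]$. So, uniformly in $\cS$,
\begin{equation}\label{e:approx}
\|A_t-A_s-\Xi^n_{s,t}\|_p\le Cn^{1/p-3/4}(t-s)^{3/4},\qquad4/3<p<2 .
\end{equation}
If $\cS_n\uparrow\cS$, each $\Xi_{s,t}$ converges by the martingale convergence theorem. Then \eqref{e:approx} gives $A^{\cS_n}_t\to A^\cS_t$ in $L^p$. The convergence is uniform in probability by \eqref{e:holder} and Kolmogorov's tightness criterion.

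For the variation we record a criterion that will be used again. Let $1<p<2$ and $t>0$, and put
\begin{equation}\label{e:wn}
w_n^p=\sum_{i<2^n}E|\Xi_{ih,(i+1)h}|^p,\qquad h=t2^{-n}.
\end{equation}
\emph{If $w_n$ decays geometrically, then $A$ has finite $p$-variation on $[0,t]$.} Indeed, the telescoping argument behind \eqref{e:tele} and Minkowski's inequality give
\[
\Big(\sum_{i<2^n}E|A_{(i+1)h}-A_{ih}|^p\Big)^{1/p}\le C\sum_{k\ge n}w_k,
\]
which is summable in $n$. Writing $A$ as the sum of the differences of its successive polygonal interpolations, we bound its $p$-variation seminorm by $C\sum_n(\sum_i|A_{(i+1)h}-A_{ih}|^p)^{1/p}$. This has finite expectation. For $p>4/3$ the criterion is met by \eqref{e:xi}.
\end{proof}

By Proposition \ref{p:drift} and uniqueness, $A^K_t=\int_0^t\gamma_K(X_s,\La_s)ds$ for $t<\zeta$ when $K$ is sparse. For an arbitrary $K$, take finite sets $K_n\ni0$ increasing to a dense subset of $K$. Theorem \ref{t:univ} gives
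\begin{equation}\label{e:renorm}
X_t=x+\beta^K_t+\lim_{n\to\infty}\int_0^t\gamma_{K_n}(X_s,\La_s)\,ds,\qquad t<\zeta,
\end{equation}
and the limit does not depend on the choice of the $K_n$.

\section{Main results and their proofs}\label{s:main}

\begin{theorem}\label{t:crit}
The local martingale $M=\int H\,dX$ is a $\cG^K$-semimartingale on $[0,\zeta)$ if and only if \eqref{e:cond} holds almost surely. In particular, on $[0,\zeta)$:
\begin{enumerate}
\item $X$ is a $\cG^K$-semimartingale if and only if $K$ is sparse;
\item all $(\cF_t)$-local martingales are $\cG^K$-semimartingales if and only if $K$ has no accumulation point in $(0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{p:drift}. Conversely, let $M$ be a $\cG^K$-semimartingale. By stopping, assume that $\int H^2dt$ is bounded and that $H$ vanishes after $X$ leaves a compact interval $D\subset(0,\infty)$. Take $K_n$ as in \eqref{e:renorm}, so that $\phi_{K_n}\uparrow\phi_K$ outside a countable set. Put $\gamma^n_t=\gamma_{K_n}(X_t,\La_t)$. By Proposition \ref{p:drift},
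\[
\int\sgn(H\gamma^n)\,dM=R_n+V_n,\qquad V_n=\int|H\gamma^n|\,dt,\qquad ER_n^2\le E\int H^2dt .
\]
The integrand on the left is bounded and $\cG^{K_n}$-predictable, so the integral is the same in $\cG^{K_n}$ and in $\cG^K$. The integrals of predictable processes bounded by $1$ against a semimartingale are bounded in probability \cite[Chapter IV]{P}. Hence $(V_n)$ is bounded in probability.

Given $\eta>0$, take $\eps$ and $\delta_0$ from Lemma \ref{l:gap}(3), and let
\[
dQ^n_t=|H_t|\,\phi_{K_n}(X_t)\,\one_{[\phi_{K_n}(X_t)\ge\delta_0^{-1/2}]}\,dt,\qquad\xi_t=|\gamma^n_t|/\phi_{K_n}(X_t).
\]
In a gap $J$ of $K_n$ of length $\delta$ we have $\xi_t\ge|\rho_J(\La_t)|/\sqrt\delta$, by \eqref{e:gamma}. So Lemma \ref{l:jeulin} applies, by the Markov property, and gives
\[
P(Q^n_\infty>k)\le4\eta+P(V_n\ge\eps k/2).
\]
The times omitted from $Q^n$ contribute at most $\delta_0^{-1/2}\int|H|dt<\infty$ to $\int|H|\phi_{K_n}(X)dt$. Letting $n$ and then $k$ tend to infinity, we get $P(\int|H|\phi_K(X)dt=\infty)\le4\eta$. This proves \eqref{e:cond}.

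For $H=f(X)$, the integral in \eqref{e:cond} is $\int L^y_t|f(y)|\phi_K(y)dy$. On any given compact subset of $(0,\infty)$, with positive probability $L_t$ is bounded below by a positive number for some $t<\zeta$. Taking $f=1$ gives (1).

If $K$ has no accumulation point in $(0,\infty)$, then $\phi_K$ is essentially bounded on compact subsets and \eqref{e:cond} always holds. Otherwise $\int_D\phi_K^2=\infty$ for some compact interval $D$, since every gap contained in $D$ contributes $1$. Then some $f\in L^2(D)$ has $\int|f|\phi_K=\infty$. Together with the martingale representation theorem, this gives (2).
\end{proof}

For an infinite sparse set the drift is thus integrable, although it is too singular for all local martingales to survive. We prove uniqueness for \eqref{e:sde} by showing that the traces can be glued together in only one way.

\begin{theorem}\label{t:sde}
Let $K$ be sparse. For $\nu_x$-almost every $\la$, equation \eqref{e:sde} has a weak solution, and every solution has the law $P_\la$ up to time $\zeta$. Its traces in the gaps of $K$ are independent, and the solution is almost surely a function of them.
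\end{theorem}
\begin{proof}
By Proposition \ref{p:trace}, it suffices to show that a $\la$-bridge $\tilde X$ equals a process $X$ of law $P_\la$ up to time $\zeta$ whenever they have the same traces.

We begin under $P$. Prolong the traces of $X$ by not stopping the clocks at $\zeta$. By \eqref{e:tanaka} and Knight's theorem, they become independent reflecting Brownian motions. Fix gaps $J=(a,b)$ and $J'=(a',b')$ with $b\le a'$, a rational $q>0$ and an integer $M$.

For a gap $G=(a_G,b_G)\subset(b,a')$ of length $\delta_G$, let $f_G(\ell)$ be the local time of $X^G$ at $b_G$ when its local time at $a_G$ first exceeds $\ell$. Put $f_G(0-)=f_G(0)$. By excursion theory, $f_G-f_G(0)$ is a compound Poisson process with rate $1/(2\delta_G)$ and exponential jumps of mean $2\delta_G$, and $Ef_G(0)\le2\delta_G$. Thus $f_G(\ell)-\ell$ is a martingale, and Doob's inequality gives
\[
Ee_G\le2\delta_G+4\sqrt{M\delta_G},\qquad\text{where }e_G=\sup_{\ell\le M}|f_G(\ell)-\ell| .
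\]
These expectations are summable because $K$ is sparse.

Move from $b$ up to $a'$, carrying an upper and a lower value. Both start at the local time $\ell_0$ of $X^J$ at $b$ at time $q$. On crossing one of the $n$ longest gaps $G\subset(b,a')$, apply $f_G$ to the upper value and $f_G(\cdot-)$ to the lower one. On crossing one of the finitely many remaining stretches, add the sum of its $e_G$ to the upper value, subtract it from the lower one, and take positive parts. Call the final values $\overline\ell_n\ge\underline\ell_n$.

By independence, a long gap does not change the expected difference of the two values. Hence $E[\overline\ell_n-\underline\ell_n]$ is at most twice the sum of $Ee_G$ over the other gaps, and tends to zero. Fix a subsequence along which the difference tends to zero almost surely, and let $\ell^*$ be the lower limit of $\overline\ell_n$ along it. This variable is independent of $X^{J'}$. A fixed level is almost surely not a jump time of an inverse local time, and local time grows immediately after the first visit. So, almost surely,
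\begin{equation}\label{e:once}
\text{there is at most one time at which $X^{J'}$ is at $a'$ with local time $\ell^*$ at $a'$.}
\end{equation}
We make the symmetric construction when $J'$ lies below $J$. There are countably many choices of $(J,J',q,M)$, so all these almost sure properties hold under $P_\la$ for almost every $\la$.

Now take $M\ge\sup\la$, and suppose that $q<C^J_\zeta$ and $X^J_q\in J$. There is a unique $t$ with $C^J_t=q$, and $X_t=X^J_q$. Put $\ell(y)=L^y_t$, so that $\ell(b)=\ell_0$. At time $t$ the trace in each $G\subset(b,a')$ is at its lower endpoint, whence
\[
f_G(\ell(a_G)-)\le\ell(b_G)\le f_G(\ell(a_G)),\qquad|\ell(b_G)-\ell(a_G)|\le e_G .
\]
Let $y<y'$ be endpoints of gaps in $[b,a']$. Sum \eqref{e:tanaka} over the gaps in $(y,y')$, and compare with the same formula for the interval $(y,y')$. Since $K$ is null, we have $\int\one_K(X)dX=0$, and we obtain
\[
\ell(y')-\ell(y)=\sum_{G\subset(y,y')}\big(\ell(b_G)-\ell(a_G)\big).
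\]
This may be used at the random time $t$, because the sums of stochastic integrals converge locally uniformly in time along a subsequence. The functions $f_G$ are nondecreasing, so $\underline\ell_n\le\ell(a')\le\overline\ell_n$ for all $n$. Thus $\ell(a')=\ell^*$.

The preceding paragraph uses only the traces and \eqref{e:tanaka}. It therefore applies to $\tilde X$, at the time $\tilde t$ with $\tilde C^J_{\tilde t}=q$. By \eqref{e:once}, $C^{J'}_t=\tilde C^{J'}_{\tilde t}$ for every gap $J'$. Summing over the gaps gives $t=\tilde t$, so $X_t=\tilde X_t$. Such times $t$ are dense in $[0,\zeta]$, and the theorem follows by continuity.
\end{proof}

We next measure the drift when there is no SDE. Let $N$ be a standard Gaussian variable, and put
\[
c=E|N|^{4/3}\cdot E^0\Big(\int_{\mathbb R}(L^y_1)^2dy\Big)^{2/3}.
\]

\begin{theorem}\label{t:var}
\begin{enumerate}
\item Let $1\le p<4/3$, $q=\frac32p-1$ and $D=[y_1,y_2]\subset(0,\infty)$. Suppose that $\sum(z_{i+1}-z_i)^q$ is unbounded over finite increasing sequences in $K\cap D$. Then, almost surely on $[\La(y_2)>0]$, the process $A^K$ has infinite $p$-variation on a compact subinterval of $[0,\zeta)$.
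\item Let $K\setminus\{0\}$ be nonempty and compact, with upper box dimension $d$. Almost surely on $[\La(\max K)>0]$,
\[
\inf\{p\ge1:A^K\text{ has finite $p$-variation}\}=\max\big\{1,\tfrac23(1+d)\big\}.
\]
\item For every $K$ and $t>0$, as $n\to\infty$, in $L^1$,
\begin{align*}
\sum_{i<n}\big|A^K_{(i+1)t/n}-A^K_{it/n}\big|^{4/3}&\longrightarrow c\int_0^{t\wedge\zeta}\frac{\one_K(X_s)}{\La_s(X_s)^{2/3}}\,ds\\
&=3c\int_K\big(\La(y)^{1/3}-\La_t(y)^{1/3}\big)dy .
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Given $\eta>0$, take $\eps$ and $\delta_0$ from Lemma \ref{l:gap}(3). Disjoint intervals in $D$ longer than $\delta_0$ contribute at most $|D|\delta_0^{q-1}$ to the sums. So there are finite families of disjoint open intervals $J\subset D$, with endpoints in $K$ and lengths at most $\delta_0$, for which $V=\sum|J|^q$ is arbitrarily large. Fix one, and let $K'\subset K$ consist of $0$ and the endpoints.

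A \emph{step} begins when $X$ reaches the midpoint of one of these intervals before $\zeta$, and ends when $X$ leaves that interval. Let $[S_j,S_j']$ be the successive steps, and let $\delta_j$ be the length of the interval $J_j$ of the $j$th step. Put
\[
Q_t=\sum_{S_j\le t}\delta_j^{3p/2},\qquad\rho_j=\rho_{J_j}(\La_{S_j}).
\]
After a step in $J$, the chance of not returning to its midpoint before $\zeta$ is at most $|J|/(2y_1)$. So, for $\kappa>0$, the number $n_J$ of steps in $J$ satisfies $P(1\le n_J\le\kappa/|J|)\le\kappa/(2y_1)$. On $[\La(y_2)>0]$ every $n_J$ is positive. Markov's inequality, with weights $|J|^q$, gives
\begin{equation}\label{e:many}
P\big(\La(y_2)>0,\ Q_\infty<\kappa V/2\big)\le\kappa/y_1 .
\end{equation}

Fix $k\ge1$ and keep the steps up to the first one at which $Q$ reaches $k$. Then $\sum\delta_j^{3p/2}\le2k$. Write $\Delta_j$ for the increment over the $j$th step. By Lemma \ref{l:gap}(1),
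\[
E[\Delta_jX\mid\cF_{S_j}\vee\sigma(\La|_{K'})]=\delta_j\rho_j/2 .
\]
With $H_j=\delta_j^{3(p-1)/2}\sgn\rho_j$, it follows that
\[
\sum H_j\Delta_jA^K=\frac12\sum\delta_j^{3p/2}\frac{|\rho_j|}{\sqrt{\delta_j}}+\sum H_j\big(\Delta_jX-\delta_j\rho_j/2\big)-\sum H_j\Delta_j\beta^K .
\]
The last two sums are martingale sums, for $\cG^{K'}$ and $\cG^K$ respectively. Since $E[S'_j-S_j\mid\cF_{S_j}]=\delta_j^2/4$, each has second moment at most $\frac14E\sum\delta_j^{3p-1}\le k/2$.

Apply Lemma \ref{l:jeulin} to the first sum. On $[Q_\infty\ge k]$, outside an event of probability at most $4\eta+C/(\eps^2k)$, we get $\sum H_j\Delta_jA^K\ge\eps k/8$. H\"older's inequality then gives
\[
\Big(\sum|\Delta_jA^K|^p\Big)^{1/p}\ge\frac{\eps k}8\,(2k)^{1/p-1}.
\]
The steps are disjoint and precede the last exit from $D$ before $\zeta$. Let $V\to\infty$, using \eqref{e:many}, then $k\to\infty$, and finally $\eta\to0$.

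(2) Suppose $1\le p<\frac23(1+d)$, so that $q<d'<d$ for some $d'$. For arbitrarily small $r$, the set $K\setminus\{0\}$ contains at least $r^{-d'}$ points at mutual distance at least $r$. Hence (1) applies, which gives the lower bound.

For the upper bound we need an estimate that holds for every $K$. Let $r_y=\dist(y,K)>0$, and note that $r_y\le y$. Let $J=(y-r_y/2,y+r_y/2)$, with exit time $T$. Lemma \ref{l:gap}(1), applied to $K'=[0,\infty)\setminus J\supset K$, gives
\[
E^y[X_{h\wedge T}-y\mid\La|_{K'}]=2r_y^{-1}\rho_J(\La)\,E^y(X_{h\wedge T}-y)^2 .
\]
Also $\|X_h-X_{h\wedge T}\|_2^2\le hP^y(T<h)$. By Lemma \ref{l:gap}(2) and Jensen's inequality, for $1\le p<2$,
\begin{equation}\label{e:far}
\big\|E^y[X_h-y\mid\La|_K]\big\|_p\le Ch\,(yr_y)^{-1/2}+C\sqrt h\,e^{-r_y^2/16h}.
\end{equation}

By Theorem \ref{t:univ} we need only consider $\max\{1,\frac23(1+d)\}<p\le4/3$. We can then choose
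\[
2-\tfrac32p<\theta<\min\{1-d,\ 1-p/2\},
\]
and we have $0<\theta<p/2$. Let $r=h^{1/2-\eta}$ with $\eta>0$ small. Use \eqref{e:key} when $r_y\le r$ and \eqref{e:far} when $r_y>r$. In both cases, for $h\le1$,
\[
E^y\big|E^y[X_h-y\mid\La|_K]\big|^p\le Ch^{3p/4}r^\theta\,y^{-p/2}r_y^{-\theta}+Ch^2 .
\]
The function $y^{-p/2}r_y^{-\theta}$ is integrable near $0$ because $\theta<1-p/2$, and near $K\setminus\{0\}$ because $\theta<1-d$. By the Markov property and \eqref{e:riem}, the quantity \eqref{e:wn} satisfies
\[
w_n^p\le Ch^{3p/4-1+\theta(1/2-\eta)}+Ch^{3p/4}+Ch .
\]
The first exponent is positive for small $\eta$. The criterion following \eqref{e:wn} gives finite $p$-variation.

(3) This is proved in the Appendix.
\end{proof}

The failure of the semimartingale property persists after the profile is fixed.

\begin{corollary}\label{c:quenched}
Suppose that $\phi_K$ is not integrable on $[y_1,y_2]\subset(0,\infty)$, where $y_2\in K$. For $\nu_x$-almost every $\la$ with $\la(y_2)>0$, the process $X$ is not a semimartingale on $[0,\zeta)$ under $P_\la$.
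\end{corollary}
\begin{proof}
Since $\phi_{K_n}\uparrow\phi_K$ almost everywhere, the hypothesis of Theorem \ref{t:var}(1) holds with $p=1$. For almost every $\la$, under $P_\la$, the process $\beta^K$ is a Brownian motion. The process $A^K$ has infinite variation, and zero quadratic variation along a fixed sequence of partitions. No continuous semimartingale has both of these properties.
\end{proof}

Finally, let $Z$ be a transient diffusion on $(l,r)$, killed on reaching the boundary, that solves $dZ=\sigma(Z)dB+b(Z)dt$. As in \cite{C}, assume that $\sigma>0$ and that $(1+|b|)/\sigma^2$ is locally integrable. Let $s$ be its scale function, $\zeta$ its lifetime and $L^y(Z)$ its semimartingale local times.

\begin{corollary}\label{c:diff}
Let $\Sigma$ be relatively closed in $(l,r)$, and enlarge the filtration of $Z$ by $(L^y_\zeta(Z))_{y\in\Sigma}$. Then $Z$ remains a semimartingale on $[0,\zeta)$ if and only if $\Sigma$ is Lebesgue null and $\sum\sqrt{|J|}<\infty$ over its gaps in each compact subinterval of $(l,r)$.

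Suppose that this holds and that $s(l)=0$, $s(r)=\infty$. For almost every $\la$, the process conditioned on $L_\zeta(Z)|_\Sigma=\la$ is the unique weak solution, with these terminal local times and with limit $l$, of
\[
dZ_t=\sigma(Z_t)\,d\beta_t+\big\{b(Z_t)+\sigma^2(Z_t)s'(Z_t)\,\gamma_K(s(Z_t),\la_t)\big\}dt,
\]
where $K=s(\Sigma)\cup\{0\}$ and $\la_t(s(y))=s'(y)(\la(y)-L^y_t(Z))$. If $s$ is bounded, the same description applies after conditioning on the exit side.
\end{corollary}
\begin{proof}
Let $s(l)=0$ and $s(r)=\infty$; the opposite case is symmetric. Then $s(Z)$ is a Brownian motion run to its first zero in the continuous, strictly increasing clock $\int(s'\sigma)^2(Z)dt$. Its local time at $s(y)$ is $s'(y)L^y(Z)$. The clock and its inverse are adapted to the respective unenlarged filtrations. The functions $s$ and $s^{-1}$ have positive, locally absolutely continuous derivatives, so they preserve semimartingales and the condition on the gaps. The claims follow from Theorems \ref{t:crit} and \ref{t:sde} and It\^o's formula. Uniqueness carries over because the transformation is invertible; a solution with limit $l$ and $\Sigma$-local times $\la$ has a finite clock, since in that clock it is eventually a Bessel process or a Brownian motion in the lowest gap, or else its time is spent in traces of total duration as in Proposition \ref{p:trace}. Readers who prefer may include finiteness of the clock in the definition of a solution, which is the sense in which we claim uniqueness.

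If $s$ is bounded, conditioning on either exit side gives a diffusion of the kind just treated. A process is a semimartingale under a mixture of two laws with positive weights if and only if it is one under each of them \cite[Theorems II.2 and II.3]{P}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{One level}
Let $K=\{0,y\}$ and $x=y$. Until $L^y$ reaches $\la(y)$, the drift is $1/X$ below $y$ and zero above $y$. Afterwards it is $-1/(y-X)$. Up to a reflection, these are the two stages of \cite[Section 6.1]{C}.

\subsection{A convergent sequence}
Let $K=\{0,1\}\cup\{1+n^{-\alpha}:n\ge1\}$ with $\alpha>0$. The gaps have lengths of order $n^{-1-\alpha}$, so $X$ remains a semimartingale exactly when $\alpha>1$. Even then some of its stochastic integrals do not. For $\alpha\le1$ the variation index is $2(2+\alpha)/(3(1+\alpha))$. At $\alpha=1$ the index is $1$, although the total variation is infinite.

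\subsection{Cantor sets}
Starting from $[1,2]$, keep at each stage the two outer intervals of relative length $r<1/2$, and add the point $0$ to the limit set. The result is sparse exactly when $\sum2^nr^{n/2}<\infty$, that is, when $r<1/4$. For the middle-thirds set the variation index is $\frac23(1+\log2/\log3)$.

\subsection{The Brownian burglar}
Let $K=[0,\infty)$. The conditioned process is not a semimartingale, for almost every profile, and \eqref{e:renorm} gives a meaning to its singular SDE. The total $4/3$-variation of its drift is $3c\int_0^\infty\La(y)^{1/3}dy$, a function of the profile alone.

\appendix
\section{Proof of Theorem \ref{t:var}(3)}

The two forms of the limit agree by the occupation times formula, since $d_s\La_s(y)=-dL^y_s$ before $\zeta$. Put $Y_s=\sqrt{\La_s}$ and $W_s=\one_{[s<\zeta]}\one_K(X_s)/Y_s(X_s)$. Define the rescaled field and path by
\[
Y^{s,h}(z)=\frac{Y_s(X_s+z\sqrt h)-Y_s(X_s)}{h^{1/4}},\qquad X^{s,h}(u)=\frac{X_{s+uh}-X_s}{\sqrt h},\quad0\le u\le1 .
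\]
Let $g_\tau(z)=E^0L^z_\tau$. Then $g_\tau'(z)=-2\sgn(z)P^0(X_\tau>|z|)$, which has integral zero.

\emph{Step 1: one conditional increment.} We claim that, for almost every $y>0$, as $h\to0$,
\begin{equation}\label{e:A1}
h^{-3/4}E^y[X_h-y\mid\La|_K]+W_0\int g_1'(z)Y^{0,h}(z)\,dz\longrightarrow0\quad\text{in }L^{4/3}(P^y).
\end{equation}
First let $K=[0,\infty)$, and let $\beta$ be the Brownian motion of Theorem \ref{t:univ} for this set. By \eqref{e:holder} and \eqref{e:env}, $h^{-3/4}(Z(X_h-y)-Z(\beta_h))$ tends to zero in probability and is bounded in $L^{3/2}$. Since $\beta$ is independent of $\La$,
\[
E^y[Z(\beta_h)\mid\La]=-h^{3/4}\,Y(y)^{-1}\int g_1'(z)Y^{0,h}(z)\,dz .
\]
So \eqref{e:A1} follows from \eqref{e:fine}.

Now let $K$ be arbitrary. For $y\notin K$, use \eqref{e:far}. If $y\in K$ is a density point of $K$, then $\dist(y+z\sqrt h,K)=o(\sqrt h)$ for each $z$. By \eqref{e:mom} and dominated convergence, moving $y+z\sqrt h$ to a nearest point of $K$ changes the integral in \eqref{e:A1} by $o(1)$ in every $L^k$. After this change the second term is $\sigma(\La|_K)$-measurable. The claim follows by conditioning the result for the whole field on $\La|_K$.

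\emph{Step 2: the increments of $A^K$.} Let $h=t/n$, fix an integer $m$, and put
\[
\Theta_m(w,f)=-\sum_{k<m}\int g_{1/m}'\big(z-f(k/m)\big)\,w(z)\,dz .
\]
By \eqref{e:env}, $\Theta_m(Y^{0,h},X^{0,h})$ is bounded in every $L^k(P^y)$, uniformly in $y$ and $h$. We claim that
\begin{equation}\label{e:A2}
\limsup_{n\to\infty}\ h\sum_{i<n}E\Big|\frac{A^K_{(i+1)h}-A^K_{ih}}{h^{3/4}}-W_{ih}\Theta_m(Y^{ih,h},X^{ih,h})\Big|^{4/3}\le Cm^{-1/9}.
\end{equation}
By \eqref{e:approx} with $p=3/2$, replacing each increment of $A^K$ by $\Xi^m_{ih,(i+1)h}$ costs at most $Cm^{-1/9}$. Next replace each $\Xi_{s,s+h/m}$, for $s=ih+kh/m$, by
\[
\tilde\Xi_s=-W_s\,(h/m)^{3/4}\int g_1'(z)Y^{s,h/m}(z)\,dz=-W_s\int g'_{h/m}(z-X_s)Y_s(z)\,dz .
\]
The cost tends to zero by \eqref{e:A1}, the Markov property, \eqref{e:riem} and dominated convergence. The dominating function is $Cy^{-2/3}$, by \eqref{e:key} and \eqref{e:mom}.

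Finally, under $P^y$ and for almost every $y$,
\[
h^{-3/4}\sum_{k<m}\tilde\Xi_{kh/m}-W_0\Theta_m(Y^{0,h},X^{0,h})\longrightarrow0\quad\text{in probability.}
\]
Indeed, $\one_K(X_{kh/m})-\one_K(y)\to0$ in probability by Lebesgue's density theorem, and $Y_{kh/m}(X_{kh/m})\to Y(y)$. Moreover $\sup_z|Y_s(z)-Y(z)|$ is of order $\sqrt h=o(h^{1/4})$ in probability for $s\le h$, because $L_s$ is of that order and $Y(y)>0$. Both terms are bounded by $C_my^{-1/2}$ in $L^{3/2}(P^y)$, by \eqref{e:mom} and \eqref{e:neg}. The Markov property, \eqref{e:riem} and dominated convergence now give \eqref{e:A2}.

\emph{Step 3: the constant.} Let $w$ be a two-sided Brownian motion and $B$ an independent Brownian motion, with local time field $\ell$ at time $1$. Integration by parts gives
\[
\Theta_m(w,B)=\int\ell_m\,dw,\qquad\ell_m(z)=\sum_{k<m}g_{1/m}(z-B_{k/m}).
\]
The $k$th summand is the conditional expectation, given the past at time $k/m$, of the local time at $z$ gained during $[k/m,(k+1)/m]$. Orthogonality and scaling give $E\int(\ell_m-\ell)^2dz\le Cm^{-1/2}$. Since $\Theta_m(w,B)$ is Gaussian given $B$, we have $c_m:=E|\Theta_m(w,B)|^{4/3}\to c$.

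By \eqref{e:A2} and Minkowski's inequality, it remains to prove that, for fixed $m$,
\begin{equation}\label{e:A3}
h\sum_{i<n}W_{ih}^{4/3}\big|\Theta_m(Y^{ih,h},X^{ih,h})\big|^{4/3}\longrightarrow c_m\int_0^tW_s^{4/3}ds\quad\text{in }L^1 .
\end{equation}

\emph{Step 4: a law of large numbers.} Replace $W^{4/3}$ by $U=W^{4/3}\wedge M$. Replace $|\Theta_m|^{4/3}$ by the bounded continuous functional $\Psi$ obtained by restricting the integrals to $[-M,M]$ and truncating at $M$. The moment bounds above show that the errors tend to zero in $L^1$ as $M\to\infty$, uniformly in $h$. Also $h\sum U_{ih}\to\int_0^tU_sds$ in $L^1$, as one sees by approximating $\one_K$ with continuous functions and using \eqref{e:riem}. So it suffices to show that
\[
h\sum_{i<n}U_{ih}\Psi_i\to0\quad\text{in }L^2,\qquad\Psi_i=\Psi(Y^{ih,h},X^{ih,h})-E\Psi(w,B).
\]

Fix $\kappa>0$. Let $\cH_y=\sigma(\La(z):z=y\text{ or }|z-y|\ge\kappa)$ and $e_h(y)=E^y|E^y[\Psi_0\mid\cH_y]|$. We check that $e_h(y)\to0$ for each $y>0$. By \eqref{e:holder} and Kolmogorov's criterion, $X^{0,h}$ may be replaced by the rescaling of $\beta$, a Brownian motion independent of $\La$. Given $\cH_y$, the two halves of $Y$ issuing from $y$ are independent Bessel bridges started at $Y(y)>0$. Up to a positive stopping time, their laws are absolutely continuous with respect to Wiener measure. Hence the conditional law of $Y^{0,h}$ converges to that of $w$, and $e_h(y)\to0$.

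Let $i<j$ and $M\sqrt h<\kappa$. On $[jh<\zeta]$ we have $\La_{ih}=\La_{jh}+L_{jh}-L_{ih}$. If in addition $|X_{ih}-X_{jh}|>2\kappa$, then $U_{ih}\Psi_iU_{jh}$ is determined by $\cF_{jh}$ and the values $\La_{jh}(z)$ for $z=X_{jh}$ or $|z-X_{jh}|\ge\kappa$. By the Markov property,
\[
\big|E[U_{ih}\Psi_iU_{jh}\Psi_j]\big|\le C_MP\big(|X_{ih}-X_{jh}|\le2\kappa\big)+C_ME[e_h(X_{jh});jh<\zeta].
\]
Multiply by $h^2$ and sum over $i<j$. The first terms contribute $O(\kappa)$. The second terms contribute $o(1)$, by \eqref{e:riem} and dominated convergence. The diagonal terms contribute $O(h)$. Letting $\kappa\to0$ proves \eqref{e:A3}. \qed

\end{document}
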